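\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The Morse Index of Closed Minimal Surfaces]{The Morse Index of Closed Minimal Surfaces and Positive Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Chow--Wang index bound $n-3$ for minimal two-spheres to closed minimal surfaces of every topological type. In an $n$-manifold with isotropic curvature at least $\sigma>0$, a closed minimal surface with mod $2$ first Betti number $b$ and homological systole $L$ has Morse index at least $(n-3)(kb+1)$ whenever $k\geq1$ and $\sigma L^2>Ck\log^2(b+1)$. Both the threshold and the growth rate are optimal up to the absolute constant $C$, even for metrics on $S^n$.
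\end{abstract}

\maketitle

\section{Introduction}
Consider a Riemannian manifold $(M,g)$ of dimension $n\geq4$ with curvature tensor $R$. The isotropic curvature of an orthonormal four-frame is
\[
K=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234},
\]
so that $K=4$ on the unit sphere. Given $\sigma>0$, we call $(M,g)$ $\sigma$-PIC if $K\geq\sigma$ on all such frames. We extend $g$ and $R$ complex multilinearly, and call a complex vector $V$ isotropic if $g(V,V)=0$.

Let $\Sigma$ be a closed connected surface, orientable or not. Let $f:\Sigma\to M$ be a branched minimal immersion, that is, a non-constant weakly conformal harmonic map. We write $h=f^*g$, and $dA$ for its area element. The normal bundle $N$ and its connection $\nabla$ extend smoothly over the branch points. The second variation of area is
\[
I(V,V)=\int_\Sigma\Big[|\nabla V|^2-\sum_{i=1}^2R(e_i,V,e_i,V)-|g(\mathrm{II},V)|^2\Big]\,dA,\qquad V\in\Gamma(N),
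\]
where $\{e_1,e_2\}$ is an orthonormal tangent frame and $\mathrm{II}$ is the second fundamental form. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $I$ relative to $L^2(dA)$. The Morse index of $f$ is the number of negative eigenvalues. For $\Sigma=S^2$ it equals the Morse index of the energy \cite[Theorem 1.1]{EM}.

We put $b=\dim H_1(\Sigma;\Z/2)$. The homological systole $L$ is the least $h$-length of a closed curve that is non-zero in $H_1(\Sigma;\Z/2)$, with $L=\infty$ if $b=0$. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $(M,g)$ be $\sigma$-PIC of dimension $n\geq4$, and let $f:\Sigma\to M$ be a branched minimal immersion of a closed connected surface. Then, for every integer $k\geq1$,
\[
\lambda_{(n-3)(kb+1)}\leq-\frac{\sigma}{2}+Ck\,\frac{\log^2(b+1)}{L^2}.
\]
In particular, if $\sigma L^2>2Ck\log^2(b+1)$, then $f$ has Morse index at least $(n-3)(kb+1)$.
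\end{theorem}

The curvature hypothesis is used only on the compact set $f(\Sigma)$. The case $b=0$ therefore contains the theorem of Chow and Wang \cite{CW1} that harmonic two-spheres have index at least $n-3$ under positive isotropic curvature. Their bound is sharp, and it improved the bound $\lfloor\frac{n-2}{2}\rfloor$ of Micallef and Moore \cite{MM}.

For $b>0$, earlier work concerns stability. Fraser \cite{Fraser} showed that sufficiently large minimal tori are unstable, and Fraser--Schoen \cite{FS} bounded the systole of stable tori. The closest result is due to Li and Wang \cite[Theorem 1.3]{LW}. They proved that a stable oriented minimal surface of genus $\gamma\geq1$ has no shortest non-contractible loop longer than $32(1+\log4\gamma)/\sqrt\sigma$, and that the logarithm is needed. At a threshold of the same order, Theorem \ref{thm:main} replaces one unstable direction by $(n-3)(b+1)$ of them, and it gives the growth of the index beyond the threshold. It also allows non-orientable surfaces and short separating loops. We do not determine the best constant $C$, and for instability alone the constant in \cite{LW} is much better than ours.

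The proof passes through an inequality of Riemann--Roch type which needs no assumption on the systole.

\begin{theorem}\label{thm:degree}
Let $M$ and $f$ be as in Theorem \ref{thm:main}, with $\Sigma$ oriented of genus $\gamma$. If $n=4$, assume that $N$ is orientable. If $(\Sigma,h)$ admits a $1$-Lipschitz map of degree $d\geq0$ to the round two-sphere of radius $18/\sqrt\sigma$, then $f$ has Morse index at least $(n-3)(d+1-\gamma)$.
\end{theorem}

The bound of \cite{CW1} is the case $\gamma=d=0$. For two-spheres we obtain two further refinements. Recall that the Urysohn $1$-width is the infimum, over continuous maps to graphs, of the largest diameter of a fiber.

\begin{theorem}\label{thm:sphere}
Let $(M,g)$ be $\sigma$-PIC of dimension $n\geq4$, and let $f:S^2\to M$ be a non-constant harmonic map. Then
\[
\lambda_{n-3}+\lambda_{n-2}\leq-\sigma.
\]
Moreover, the Morse index of $f$ is at least $(n-3)\sigma w^2/(1728\pi^2)$, where $w$ is the Urysohn $1$-width of $(S^2,h)$.
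\end{theorem}

Equality holds in the first assertion for equatorial two-spheres in both $S^n$ and $S^{n-1}\times S^1$. The second assertion contrasts with the examples of Chow--Wang \cite{CW2}, in which stable minimal disks in $4$-PIC spheres have arbitrarily large inradius.

We next turn to sharpness. Proposition \ref{prop:realize} shows that on $S^n$ the second variation of a totally geodesic surface can be prescribed freely, subject to one pointwise inequality. This yields the following examples.

\begin{theorem}\label{thm:sharp}
Let $n\geq4$.
\begin{enumerate}
\item There is a sequence of closed oriented hyperbolic surfaces with $b\to\infty$ and $L\geq\log(b+1)$ such that the following holds. For every $\sigma>0$, each of them embeds isometrically and totally geodesically in a $\sigma$-PIC metric on $S^n$ with Morse index at most $C(n-3)b\sigma$, where $C$ is absolute. The index is zero if $\sigma\leq\frac18$.
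\item There are $\frac18$-PIC metrics on $S^n$ containing totally geodesic two-spheres of arbitrarily large area, with Morse index bounded in terms of $n$.
\end{enumerate}
\end{theorem}

By (1), both the threshold and the number of unstable directions in Theorem \ref{thm:main} are optimal up to an absolute constant. By (2), the degree in Theorem \ref{thm:degree} and the width in Theorem \ref{thm:sphere} cannot be replaced by area.

Finally, we comment on the method. Twisting by a line bundle pulled back under a contracting map was used in this setting by Fraser \cite{Fraser} and Fraser--Wolfson \cite{FW}. Using such a twist to count eigenvalues goes back to Vafa--Witten \cite{VW}; see also \cite{Goette}. We apply it to an isotropic subbundle of rank comparable to $n$, and to a map of degree at least $b$ built from the systole. Non-orientability is handled by the localization argument of \cite{LW}. Our results concern the minimal surface. For the topology of a closed ambient manifold, we refer to the classification by Brendle--Tsiamis \cite{BT} and the references there.

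\subsection*{Disclosure of AI tools.}
This manuscript, including its proofs, was prepared by an AI model.

\section{Proof of Theorems \ref{thm:degree} and \ref{thm:sphere}}\label{sec:two}
In this section $\Sigma$ is oriented, of genus $\gamma$, and $z=x+iy$ is a local conformal coordinate. The operator $\nabla_{\partial/\partial\bar z}$ makes $N^\C=N\otimes\C$ a holomorphic bundle on which $g$ is a holomorphic non-degenerate form. In particular $\deg N^\C=0$. We set
\[
\D(V)=4\int_\Sigma|\nabla_{\partial/\partial\bar z}V|^2\,dx\,dy,
\]
which depends only on the conformal structure of $\Sigma$. The complexified second variation formula (\cite{Micallef}; see \cite[\S2.1]{LW}) reads
\[
I(V,\overline V)=\D(V)-4\int_\Sigma\Big[|(D_{\partial/\partial z}V)^\top|^2+R\Big(\frac{\partial f}{\partial z},V,\frac{\partial f}{\partial\bar z},\overline V\Big)\Big]\,dx\,dy.
\]
For an isotropic normal vector $V$, the curvature term equals $\frac12K|V|^2\,dA$ for a suitable four-frame. Hence every Lipschitz section $V$ that is isotropic at each point satisfies
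\begin{equation}\label{eq:key}
I(V,\overline V)\leq\D(V)-\frac\sigma2\int_\Sigma|V|^2\,dA.
\end{equation}

To deal with branch points, fix a smooth conformal metric $h_0$ with area element $dA_0$. Put $h_\varepsilon=h+\varepsilon h_0$ for $\varepsilon>0$, so that $dA_\varepsilon=dA+\varepsilon\,dA_0$. The density of $dA$ is positive almost everywhere. So the elliptic estimate for $\bar\partial$ and Rellich's theorem give, for each $\eta>0$, a constant $C_\eta$ with
\[
\int_\Sigma|V|^2\,dA_0\leq\eta\,\D(V)+C_\eta\int_\Sigma|V|^2\,dA.
\]
It follows that $I$ is bounded below and has discrete spectrum relative to $L^2(dA)$. Together with \eqref{eq:key}, it also shows that for fixed $\Lambda$ and isotropic $V$,
\begin{equation}\label{eq:limit}
\D(V)\leq\Lambda^2\int_\Sigma|V|^2\,dA_\varepsilon
\quad\Longrightarrow\quad
I(V,\overline V)\leq\Big(\Lambda^2-\frac\sigma2+o(1)\Big)\int_\Sigma|V|^2\,dA,
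\end{equation}
where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $V$. Suppose that, for all small $\varepsilon$, the hypothesis of \eqref{eq:limit} holds on an $m$-dimensional complex space of isotropic sections. Then the min-max principle gives $\lambda_m\leq\Lambda^2-\frac\sigma2$.

The first proposition is an elementary substitute for a theorem of Holla--Narasimhan \cite{HN}.

\begin{proposition}\label{prop:subbundle}
Assume that $N$ is orientable if $n=4$. Then $N^\C$ has a holomorphic subbundle $E$ of isotropic vectors with rank $p\geq\frac{n-3}3$ and $\deg E\geq-2\gamma p$.
\end{proposition}

\begin{proof}
If $n=4$, then $N^\C$ is the sum of two parallel isotropic line bundles of opposite degrees, and we take one of non-negative degree.

Suppose $n\geq5$. Let $F$ be any holomorphic bundle of rank at least $3$ with a non-degenerate holomorphic symmetric form $g$, and let $H$ be a line bundle of degree $2\gamma$. By Riemann--Roch,
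\[
\dim H^0(F\otimes H)\geq3\gamma+3,\qquad \dim H^0(H^2)=3\gamma+1.
\]
On $H^0(F\otimes H)$, the condition $g(V,V)=0$ therefore consists of fewer homogeneous equations than unknowns, and it has a solution $V\neq0$. This solution generates an isotropic line subbundle $\ell\subset F$ with $\deg\ell\geq-2\gamma$. The bundle $\ell^\perp/\ell$ again carries a non-degenerate form, and its isotropic subbundles have isotropic preimages in $F$. Starting from $F=N^\C$, we can repeat this step $p=\lfloor\frac{n-3}2\rfloor\geq\frac{n-3}3$ times.
\end{proof}

\begin{proposition}\label{prop:twist}
Assume that $N$ is orientable if $n=4$. Suppose that $(\Sigma,h_\varepsilon)$ has a map of degree $d\geq0$ to the unit two-sphere with Lipschitz constant less than $\Lambda$. Then, for each integer $j\geq1$, there is a complex vector space of smooth isotropic sections of $N^\C$, of dimension at least $\frac{n-3}6(jd+1-3\gamma)$, on which
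\[
\D(V)\leq\pi^2j\Lambda^2\int_\Sigma|V|^2\,dA_\varepsilon.
\]
\end{proposition}

\begin{proof}
Let $r=j^{-1/2}$. A maximal $2r$-separated subset of $S^2$ has at least $\sin^{-2}r\geq j$ points, so $S^2$ contains $j$ disjoint open caps of radius $r$. Stretching each cap radially over the whole sphere gives a self-map of degree $j$ with Lipschitz constant at most $\pi\sqrt j$. After composing and smoothing, we obtain a smooth map $\varphi:\Sigma\to S^2$ of degree $jd$ whose Lipschitz constant is less than $\Lambda'=\pi\sqrt j\,\Lambda$.

Identify $S^2$ with $\C P^1$ so that the tautological line bundle has degree $+1$. Let $H\subset\Sigma\times\C^2$ be its pullback under $\varphi$, with the holomorphic structure defined by the projected connection. Then $\deg H=jd$. If $s$ is a local unit section of $H$, the component of $\partial_Xs$ orthogonal to $H$ has length $\frac12|d\varphi(X)|$. With $E$ as in Proposition \ref{prop:subbundle}, Riemann--Roch gives
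\[
\dim H^0(E\otimes H)\geq p\,(jd+1-3\gamma).
\]

We view a non-zero element of $H^0(E\otimes H)$ as a pair $(V_1,V_2)$ of sections of $E$, and write it locally as $U\otimes s$. Let $\{e_1,e_2\}$ be an oriented $h_\varepsilon$-orthonormal frame. Since the section is holomorphic, applying $\nabla_{e_1}+i\nabla_{e_2}$ to the pair leaves only $U\otimes(\partial_{e_1}s+i\partial_{e_2}s)^\perp$. This has length at most $\operatorname{Lip}(\varphi)\,|U|$. Hence the Hermitian form
\[
B(V)=\Lambda'^2\int_\Sigma|V|^2\,dA_\varepsilon-\D(V)
\]
satisfies $B(V_1)+B(V_2)>0$.

Let $T\subset\Gamma(E)$ be the finite-dimensional space spanned by all the components $V_1,V_2$. The form $B\oplus B$ on $T\oplus T$ is positive definite on $H^0(E\otimes H)$, and it has twice as many positive eigenvalues as $B$ has on $T$. So $B$ is positive definite on a subspace of $T$ of dimension at least $\frac p2(jd+1-3\gamma)$. Since $p\geq\frac{n-3}3$, the proposition follows.
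\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We begin with the observation of \cite{CW1}. Since $\dim H^0(N^\C)\geq n-2$, there is a two-dimensional space of holomorphic sections that are $L^2(dA)$-orthogonal to the first $n-4$ real eigensections of $I$. For $V$ in this space the function $g(V,V)$ is holomorphic, hence constant. Thus the space contains an isotropic section $V\neq0$.

The real and imaginary parts of $V$ are pointwise orthogonal and of equal length, and both are orthogonal to those $n-4$ eigensections. The variational characterization of sums of eigenvalues and \eqref{eq:key} give
\[
\frac{\lambda_{n-3}+\lambda_{n-2}}2\int|V|^2\,dA\leq I(\operatorname{Re}V,\operatorname{Re}V)+I(\operatorname{Im}V,\operatorname{Im}V)=I(V,\overline V)\leq-\frac\sigma2\int|V|^2\,dA.
\]
This proves the first assertion, and in particular $\lambda_{n-3}\leq-\frac\sigma2$.

For the second assertion we may assume $w>0$. Guth \cite{Guth} proved that a Riemannian two-sphere of Urysohn $1$-width at least $12$ has a degree one map to the unit sphere with Lipschitz constant less than $1$. As $h_\varepsilon\geq h$, Proposition \ref{prop:twist} applies with $d=1$ and $\Lambda=12/w$. Let $j\geq0$ be the largest integer with $288\pi^2j<\sigma w^2$. If $j\geq1$, then \eqref{eq:limit} shows that the index is at least $\frac{n-3}6(j+1)$. If $j=0$, this holds because the index is at least $n-3$. Since $288\pi^2(j+1)\geq\sigma w^2$, the proof is complete.
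\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The statement is empty for $d<\gamma$, and the case $d=\gamma=0$ follows from Theorem \ref{thm:sphere}. So assume $d\geq\max\{\gamma,1\}$. Since $15\pi^2/18^2<\frac12$, we can choose $\Lambda>\sqrt\sigma/18$ with $15\pi^2\Lambda^2<\frac\sigma2$. Proposition \ref{prop:twist} with $j=15$, together with \eqref{eq:limit}, shows that the index is at least
\[
\frac{n-3}6(15d+1-3\gamma)\geq2(n-3)d\geq(n-3)(d+1-\gamma).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
The case $b=0$ is contained in Theorem \ref{thm:sphere}, so we assume $b\geq1$. Homology is taken with coefficients in $\Z/2$, and $C$ denotes absolute constants. Distances refer to the smooth metric $h_\varepsilon$ on $\Sigma$. Since $h_\varepsilon\geq h$, closed curves shorter than $L$ are null-homologous. So is every closed curve inside a ball of radius at most $L/3$, as one sees by joining its points to the center.

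Let $\Pi:\hat\Sigma\to\Sigma$ be the smallest covering on which both $T\Sigma$ and $N$ become orientable. It is a regular covering of degree at most $4$, and it is trivial over any open set in which all loops are null-homologous. From $2-2\hat\gamma=(2-b)\deg\Pi$ we see that its genus satisfies $\hat\gamma\leq2b$. We orient $\hat\Sigma$ and give it the lifted metric.

Following Gromov \cite[\S5]{Gromov}, choose closed curves $c_1,\dots,c_b$ of least total length whose classes form a basis of $H_1(\Sigma)$. Each $c_i$ is an isometrically embedded circle of length at least $L$. Indeed, a shortcut between two points of $c_i$ would write $[c_i]$ as the sum of the classes of two shorter curves, and one of these could replace $c_i$ in the basis.

The local construction in the next proof is a variant of those in \cite[Theorem 4.1]{Guth} and \cite[Theorem 1.2]{FW}. The counting argument uses a weak form of the girth bound of Bollob\'as--Szemer\'edi \cite{BSz}, which was applied to surfaces in \cite{BPS}.

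\begin{proposition}\label{prop:map}
There is a map from $\hat\Sigma$ to the unit two-sphere with degree at least $b$ and Lipschitz constant less than $2160\log(b+1)/L$.
\end{proposition}

\begin{proof}
Put $\rho=L/(120\log(b+1))$, so that $\rho<L/80$. Let $X$ be a maximal subset of $c_1\cup\dots\cup c_b$ whose points are at mutual distance at least $2\rho$.

\textit{Step 1. There is a map of degree $|X|$ with Lipschitz constant less than $18/\rho$.} Let $x\in X$ lie on $c=c_i$, parametrized by arclength with $c(0)=x$. Loops in $B(x,2\rho)$ have even intersection number with $c$. We can therefore give $\dist(\cdot,c)$ a sign on this ball which changes across $c$. This defines a locally $1$-Lipschitz function $u$. We also set $v=\dist(\cdot,c(-\rho))-\rho$.

Suppose that $y\in B(x,\rho)$ satisfies $|u(y)|,|v(y)|\leq\rho/4$, and let $c(t)$ be a nearest point of $c$. Since $c$ is isometrically embedded, we may take $|t|\leq5\rho/4$, and then $\big||t+\rho|-\rho\big|=|v(c(t))|\leq\rho/2$. This forces $|t|\leq\rho/2$, so $\dist(x,y)\leq3\rho/4$. The only common zero of $u$ and $v$ in $B(x,\rho)$ is $x$. Near $x$ both functions are smooth, and their gradients at $x$ are orthonormal.

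Compose $(u,v)$ with the radial map $\mathbb R^2\to S^2$ that stretches the disk of radius $\rho/4$ over the sphere and sends its complement to the south pole. The result is a map on $B(x,\rho)$ which equals the south pole near the boundary, and whose local Lipschitz constant is at most $4\sqrt2\pi/\rho<18/\rho$. The balls $B(x,\rho)$, $x\in X$, are disjoint, and each of them lifts to $\hat\Sigma$. On one lift of each ball we use this map, choosing the sign of $u$ so that the local degree is $+1$. Extending by the south pole completes Step 1.

\textit{Step 2. A finite graph with $e$ edges and first Betti number $b\geq1$ has a cycle with at most $12e\log(b+1)/b$ edges.} Give each edge length one. Remove leaves and isolated vertices, and suppress vertices of degree two. If some resulting edge or circle component is longer than $2e/b$, delete it and repeat. Fewer than $b/2$ deletions occur, and each lowers the Betti number by at most one. So the final graph is not empty.

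If the final graph has a circle component, we are done. Otherwise all its vertices have degree at least three, so there are at most $2b$ of them. If it had no cycle with at most $2m$ edges, where $m\geq1$, then more than $2^m$ vertices would lie within $m$ steps of a given one. Hence it has a cycle with at most $2\log_2(4b)\leq4\log_2(b+1)$ edges, each of length at most $2e/b$. This proves Step 2.

\textit{Step 3. We have $|X|\geq b$.} Form a graph $G$ with vertex set $X$ by joining each pair of points at distance at most $5\rho$ by a minimizing geodesic. Subdivide $c_i$ into arcs of length at most $\rho$, and join each endpoint to a nearest point of $X$. This shows that $c_i$ differs from a closed edge path by a sum of loops of length at most $10\rho<L$. Thus $H_1(G)\to H_1(\Sigma)$ is onto.

Take a spanning forest of $G$ and add $b$ edges whose fundamental cycles map to a basis of $H_1(\Sigma)$. The resulting graph has Betti number $b$ and at most $|X|+b$ edges. Each of its cycles is non-zero in $H_1(\Sigma)$, and so has at least $L/(5\rho)=24\log(b+1)$ edges. Step 2 gives $24\leq12(|X|+b)/b$, that is, $|X|\geq b$.
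\end{proof}

The next proposition lets us return from $\hat\Sigma$ to $\Sigma$. It adapts the localization argument of Li--Wang \cite{LW}, which rests on the random partitions of \cite{CKR,LS}.

\begin{proposition}\label{prop:cutoff}
For every finite Borel measure $\mu$ on $\hat\Sigma$ there is a Lipschitz function $\chi:\hat\Sigma\to[0,1]$ such that $\Pi$ is injective on a neighborhood of its support and
\[
|d\chi|\leq C\,\frac{\log(b+1)}L,\qquad\int_{\hat\Sigma}\chi^2\,d\mu\geq\frac18\,\mu(\hat\Sigma).
\]
\end{proposition}

\begin{proof}
Put $r=L/10$ and $t=r/(4(1+\log25b))$. On each $c_i$ mark equally spaced points with spacing in $[r/2,r]$, and let $Y$ be the set of marked points. Since the $c_i$ are isometrically embedded, a ball of radius $3r$ contains at most $25b$ points of $Y$.

Choose $s\in[r,2r]$ and an ordering of $Y$ independently and uniformly at random. Assign each $y\in\Sigma$ to the first $x\in Y$ with $\dist(x,y)\leq s$, if there is one. This partitions $\Sigma$ into parts contained in closed balls of radius $2r$, and one unassigned part which misses every $c_i$. A loop missing every $c_i$ is null-homologous by Poincar\'e duality. Hence any loop contained in one part is null-homologous.

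Fix $y$, and list the points of $Y\cap B(y,3r)$ as $x_1,x_2,\dots$ by increasing distance from $y$. Suppose $B(y,t)$ is not contained in one part. Then there is a first point $x_j$, in the random ordering, with $\dist(x_j,y)<s+t$, and it satisfies $\dist(x_j,y)>s-t$. In particular $|\dist(x_j,y)-s|<t$, and $x_j$ precedes $x_1,\dots,x_{j-1}$. The probability of this failure is at most
\[
\sum_{j\leq25b}\frac{2t}r\cdot\frac1j\leq\frac12.
\]

Let $\Omega$ be the closed set of points $y$ for which $B(y,t)$ lies in one part. By Fubini's theorem, some partition has $\mu(\Pi^{-1}(\Omega))\geq\frac12\mu(\hat\Sigma)$. Each component of $U=\bigcup_{y\in\Omega}B(y,t)$ lies in one part, so $\Pi$ is trivial over $U$. Write $\Pi^{-1}(U)$ as a union of at most four disjoint copies of $U$. On one of them, the preimage of $\Omega$ has measure at least $\frac18\mu(\hat\Sigma)$. We define $\chi$ to be the lift of $\max\{0,1-\frac2t\dist(\cdot,\Omega)\}$ on that copy, and zero elsewhere.
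\end{proof}

We can now prove Theorem \ref{thm:main}. Apply Proposition \ref{prop:twist} to $f\circ\Pi$, with the map from Proposition \ref{prop:map} and with $j=200k$. Write $\|\cdot\|$ for the $L^2(dA_\varepsilon)$ norm on $\hat\Sigma$. We obtain a complex vector space $\mathscr H$ of isotropic sections over $\hat\Sigma$ on which $\D(V)^{1/2}\leq C\sqrt k\,L^{-1}\log(b+1)\|V\|$, and whose dimension satisfies
\[
m\geq\frac{n-3}6(200kb-6b)\geq16(n-3)(kb+1).
\]

Let $V_1,\dots,V_m$ be an orthonormal basis of $\mathscr H$, and let $\chi$ be given by Proposition \ref{prop:cutoff} for $\mu=\sum_i|V_i|^2\,dA_\varepsilon$. The Hermitian form $\|\chi V\|^2$ on $\mathscr H$ has eigenvalues in $[0,1]$ and trace at least $m/8$. Hence at least $m/16$ of its eigenvalues are at least $\frac1{16}$. On the span of the corresponding eigenvectors we have $\|V\|\leq4\|\chi V\|$, and therefore
\[
\D(\chi V)^{1/2}\leq\D(V)^{1/2}+\sup|d\chi|\,\|V\|\leq C\sqrt k\,\frac{\log(b+1)}L\,\|\chi V\|.
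\]

The sections $\chi V$ are isotropic and form a space of dimension at least $(n-3)(kb+1)$. Since $\Pi$ is injective near the support of $\chi$, they descend to sections of $N^\C$ over $\Sigma$ with the same second variation and the same $L^2$ norm. We apply \eqref{eq:limit} on $\hat\Sigma$ and the min-max principle on $\Sigma$, and let $\varepsilon\to0$. This gives the inequality in Theorem \ref{thm:main}. \qed

\appendix
\section{Prescribing the Second Variation}
Conformal deformations were used to produce large stable disks in \cite{CW2}. Here we combine a logarithmic conformal factor with an interpolation of metrics to insert an arbitrary closed oriented surface into $S^n$.

\begin{proposition}\label{prop:realize}
Let $n\geq4$ and $\sigma>0$. Let $(\Sigma,h)$ be a closed connected oriented Riemannian surface. Let $N$ be a topologically trivial Euclidean bundle of rank $n-2$ over $\Sigma$, with a metric connection $\nabla$ of curvature $F=R^\nabla(e_1,e_2)$. Let $Q$ be a smooth field of symmetric endomorphisms of $N$ such that
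\begin{equation}\label{eq:admissible}
\langle Qv,v\rangle+\langle Qw,w\rangle-2|\langle Fv,w\rangle|>\sigma
\end{equation}
for all orthonormal $v,w$. Then $(\Sigma,h)$ embeds isometrically and totally geodesically in a $\sigma$-PIC metric on $S^n$, with normal bundle $(N,\nabla)$ and
\[
I(V,V)=\int_\Sigma\big[|\nabla V|^2-\langle QV,V\rangle\big]\,dA.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. A local model.} Let $y$ be the fiber variable on $N$, and let $\nabla y$ be the vertical projection defined by the connection. Near the zero section, set
\[
g_1=\big(1-\tfrac12\langle Qy,y\rangle\big)h+|\nabla y|^2-\tfrac\kappa3\big(|y|^2|\nabla y|^2-\langle y,\nabla y\rangle^2\big).
\]
The zero section is the fixed set of the isometry $y\mapsto-y$. So it is totally geodesic, and its normal connection is $\nabla$. Along the geodesic $t\mapsto tv$, the horizontal lift of $e_i$ is a Jacobi field with zero initial derivative and squared length $1-\frac12t^2\langle Qv,v\rangle$. Hence $R(e_i,v,e_i,v)=\frac12\langle Qv,v\rangle$, and $I$ has the required form. By the Ricci equation and \eqref{eq:admissible}, we have $K>\sigma$ on the frames $\{e_1,\pm e_2,v,w\}$.

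For an arbitrary four-frame $\{E_1,\dots,E_4\}$ at a point of $\Sigma$, put $\zeta=E_1+iE_2$ and $\eta=E_3+iE_4$. The last term of $g_1$ contributes $\kappa|\zeta^\perp\wedge\eta^\perp|^2$ to $K$. If this vanishes, the isotropic plane spanned by $\zeta$ and $\eta$ contains a non-zero tangent vector. That vector is a multiple of $e_1\pm ie_2$, and its Hermitian orthogonal complement in the plane is normal. Since $K$ depends only on the plane, we are in the case already treated. By compactness, we can fix $\kappa$ so large that $g_1$ has $K>\sigma$ near $\Sigma$.

\textit{Step 2. The global metric.} By Garsia's theorem \cite{Garsia}, every closed Riemann surface has a smooth conformal embedding in $\mathbb R^3$. Hence $\Sigma$ embeds conformally, with trivial normal bundle, in a round sphere $(S^n,g_0)$. Taking the radius small, we arrange that $g_0$ has $K>\sigma$ and that $h=\psi^2g_0|_\Sigma$ with $\psi>1$.

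Identify a tubular neighborhood with a neighborhood of the zero section of $N$, and extend $\psi$ to be constant on the fibers. We choose the identification so that $g_2=\psi^{-2}g_1$ agrees with $g_0$ at the points of $\Sigma$. Let $\rho$ be the $g_0$-distance to $\Sigma$, so that $g_2-g_0=O(\rho)$.

Fix a smooth non-decreasing function $\xi$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. We will choose small parameters $r_0$, $\varepsilon$ and $\delta$, in this order. The positive constants $c,C$ below do not depend on them. Define
\begin{gather*}
g_\delta=g_2+\xi(\rho/\delta)(g_0-g_2),\\
a(\rho)=(\tau+\varepsilon\sqrt\rho)\,\xi(2\rho/\delta)\,\big(1-\xi(\rho/r_0)\big),\qquad\Phi(\rho)=\int_\rho^\infty\frac{a(s)}s\,ds,
\end{gather*}
where $\tau>0$ is determined by $\Phi(0)=1$. Since $\tau\to0$ as $\delta\to0$, we may assume $\tau\leq\varepsilon$ and $a\leq2\varepsilon$. We set
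\[
g=W^2g_\delta,\qquad W=1+(\psi-1)\Phi(\rho).
\]
Then $g=g_1$ for $\rho\leq\delta/2$ and $g=g_0$ for $\rho\geq2r_0$. It remains to show that $K_g>\sigma$ in between.

\textit{Step 3. The curvature estimate.} Derivatives and norms in this step refer to $g_\delta$. If a four-frame spans the subspace $P$, the conformal change formula gives
\begin{equation}\label{eq:conformal}
W^2K_g=K_{g_\delta}-2\,\frac{\tr_P\nabla^2W}W-4\,\frac{|\nabla W|^2_{P^\perp}}{W^2}.
\end{equation}
The tensor $g_\delta-g_0$ is $O(\rho)$, with bounded first derivatives and with second derivatives of size $O(1/\rho)$. Up to errors $O(\rho)$, the Hessian of $\rho^2/2$ therefore has eigenvalue $1$ with multiplicity $n-2$ and eigenvalue $0$ with multiplicity two. Hence $\tr_P\nabla^2(\rho^2/2)\geq2-C\rho$.

Put $\alpha=|\nabla\rho|_P^2$ and $\beta=|\nabla\rho|^2_{P^\perp}$, so that $\alpha+\beta=1+O(\rho)$. Differentiating $d\Phi=-a\rho^{-2}\,d(\rho^2/2)$, we find
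\[
-\tr_P\nabla^2\Phi\geq\alpha\frac{a'}\rho+2\beta\frac a{\rho^2}-C\frac a\rho.
\]

Fix a point with $\delta/2\leq\rho\leq r_0$. Let $\phi\in[0,1]$ be the value of $\Phi$ there, and let $g^\phi=(1+(\psi-1)\phi)^2g_\delta$, with $\phi$ regarded as a constant. The function $\theta=(\psi-1)/W$ lies between two positive constants, so $\theta a\leq\frac12$ for small $\varepsilon$. Applying \eqref{eq:conformal} to both $g$ and $g^\phi$ at the chosen point gives
\begin{align*}
W^2(K_g-K_{g^\phi})&\geq-2\theta\tr_P\nabla^2\Phi-4\theta^2\beta\frac{a^2}{\rho^2}-C\frac a\rho\\
&\geq2\theta\Big(\alpha\frac{a'}\rho+\beta\frac a{\rho^2}\Big)-C\frac a\rho.
\end{align*}
Both $a'/\rho$ and $a/\rho^2$ are at least $\frac12\varepsilon\,\xi(2\rho/\delta)\rho^{-3/2}$, while $a/\rho\leq2\varepsilon\,\xi(2\rho/\delta)\rho^{-1}$. So, if $r_0$ is small,
\begin{equation}\label{eq:gain}
K_g\geq K_{g^\phi}+c\,\varepsilon\,\xi(2\rho/\delta)\,\rho^{-3/2}.
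\end{equation}
We distinguish four regions.

\textit{Case 1.} Suppose $2\delta\leq\rho\leq r_0$. Then $K_{g^\phi}\geq K_{g_0}-C\phi$, and $\phi\leq2\varepsilon\log(2r_0/\rho)$. For small $r_0$, \eqref{eq:gain} gives $K_g\geq K_{g_0}>\sigma$.

\textit{Case 2.} Suppose $r_0\leq\rho\leq2r_0$. With $r_0$ fixed, $g$ tends to $g_0$ in $C^2$ on this region as $\varepsilon\to0$. So $K_g>\sigma$ for small $\varepsilon$.

\textit{Case 3.} Suppose $\delta\leq\rho\leq2\delta$. Then $K_{g^\phi}\geq-C/\delta$, and \eqref{eq:gain} gives $K_g\geq c\varepsilon(2\delta)^{-3/2}-C/\delta>\sigma$ for small $\delta$.

\textit{Case 4.} Suppose $\delta/2\leq\rho\leq\delta$. Then $1-\phi\leq(\tau+\varepsilon\sqrt\delta)\log2$, which tends to $0$ with $\delta$. Thus $g^\phi$ is $C^2$-close to $\psi^2g_2=g_1$, and $K_g\geq K_{g^\phi}>\sigma$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
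In both parts we choose a topologically trivial Hermitian line bundle $\mathscr L$ with a unitary connection. We let $N$ be the sum of $\lfloor\frac{n-2}2\rfloor$ copies of $\mathscr L$ and, for odd $n$, one trivial real line. We take $Q$ to be multiplication by a function $q$ on the copies of $\mathscr L$, and zero on the real line. Then \eqref{eq:admissible} holds provided $q>\sigma+|F_{\mathscr L}|$, where $F_{\mathscr L}$ is the curvature of $\mathscr L$. By Proposition \ref{prop:realize}, the resulting surface in $S^n$ has index at most $(n-2)\nu$. Here $\nu$ is the number of negative eigenvalues of $\nabla^*\nabla-q$ on $\mathscr L$, counted over $\C$.

(1) Let $\Gamma(m)$ denote the principal congruence subgroups of the cocompact quaternionic Fuchsian group over $\mathbb Q$ used by Buser--Sarnak \cite{BuS}. They show that for large primes $p$, the surface $\Sigma=\mathbb H^2/\Gamma(p)$ has genus $\gamma\to\infty$ and no closed geodesic shorter than $\frac43\log\gamma-C$. Hence $L\geq\log(b+1)$ for large $p$. By Selberg's theorem \cite{Selberg} and the Jacquet--Langlands correspondence \cite{JL}, the first non-zero eigenvalue of $\mathbb H^2/\Gamma(p^2)$ is at least $\frac3{16}$.

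Let $\mathscr L$ be the flat bundle defined by a non-trivial character of the non-trivial abelian group $\Gamma(p)/\Gamma(p^2)$. It has degree zero, so it is topologically trivial. Its sections lift to functions of mean zero on $\mathbb H^2/\Gamma(p^2)$, so $\nabla^*\nabla\geq\frac3{16}$. Take $q=\frac43\sigma$.

If $\sigma\leq\frac18$, then $q<\frac3{16}$ and $\nu=0$. If $\sigma>\frac18$, put $t=1/q\leq6$. The heat kernel of $\mathscr L$ is dominated by that of $\Sigma$. The latter is at most $C/t$ on the diagonal, since $\Sigma$ is hyperbolic with injectivity radius at least one. Therefore
\[
\nu\leq e\,\tr e^{-t\nabla^*\nabla}\leq Cq\operatorname{Area}(\Sigma)\leq C\sigma b.
\]

(2) Close up the flat cylinder $[0,T]\times\mathbb R/2\pi\Z$, with angular coordinate $\vartheta$, by two fixed smooth caps. Let $\mathscr L$ be the trivial bundle with a connection that equals $d+\frac i2\,d\vartheta$ on the cylinder and is independent of $T$ on the caps. Let $q=\frac16$ on the cylinder, and choose $q\geq\frac16+|F_{\mathscr L}|$ on the caps independently of $T$. On each circle of the cylinder we have $\int|\nabla V|^2\geq\frac14\int|V|^2$, so the cylinder contributes non-negatively to the quadratic form. Hence $\nu$ is at most the number of negative Neumann eigenvalues of the two caps. This number does not depend on $T$, while the area tends to infinity with $T$.
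\end{proof}

\end{document}
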